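\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage[T1]{fontenc}
\usepackage[body={14cm,22cm}]{geometry}
\usepackage{mathtools, amssymb, amsthm, mathrsfs, enumitem, hyperref}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\gs}{\mathfrak{g}}
\newcommand{\one}{\mathbf{1}}
\newcommand\sm[4]{\bigl(\begin{smallmatrix} #1 & #2 \\ #3 & #4 \end{smallmatrix}\bigr)}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
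\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title{Integrality of $L$-values of elliptic curves\\ twisted by odd two-dimensional Artin representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Let $E/\QQ$ be an elliptic curve of conductor $N$ and let $\rho$ be an odd irreducible two-dimensional Artin representation of conductor coprime to $N$.
  We prove that the value $\LL(E,\rho)$ of the twisted $L$-function at $s=1$, normalised by the N\'eron periods, is an algebraic integer when $N$ is cube-free, and that $12\,\LL(E,\rho)$ is one for every $N$.
  For semistable optimal curves we allow the conductors to have common factors, and show that any denominator comes from a torsion point over the field cut out by $\rho$.
  An example shows that such denominators occur.
\end{abstract}

\tableofcontents

\section{Introduction}
Let $E/\QQ$ be an elliptic curve of conductor $N$ and let $\rho$ be an Artin representation over $\QQ$ of conductor $M$.
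Dividing $L(E,\rho,1)$ by suitable periods should give an algebraic number $\LL(E,\rho)$.
We ask when it is an algebraic integer.

The equivariant Birch and Swinnerton-Dyer conjecture suggests that denominators should be rare and should be tied to torsion points.
Dokchitser, Evans and Wiersema~\cite{dew} studied the arithmetic meaning of $\LL(E,\rho)$ for general $\rho$.
Starting from that work, Wiersema and Wuthrich~\cite{ww} proved integrality for Dirichlet characters, assuming that a Manin constant is~$1$.
This assumption has now been proved by Chi, Liu and Nie~\cite{cln}.
The method of~\cite{ww} writes the $L$-value as a linear combination of modular symbols, and no such expression is known for general non-abelian twists.
Here we treat the odd irreducible representations of dimension two, whether dihedral, tetrahedral, octahedral or icosahedral.

For these, algebraicity follows from the work of Shimura~\cite{shimura} on the Rankin method; see also~\cite{bd}.
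The earlier integral results concern suitably chosen primes.
Hida~\cite{hida} bounds the denominators at ordinary primes, with the Petersson norm as period.
Bouganis~\cite{bouganis} studies the representations attached to pure cubic fields at the prime~$3$.
For dihedral $\rho$ one can use the period relations of Tilouine and Urban~\cite{tu}, which need hypotheses on the prime and on the residual representation of $E$.
To obtain an algebraic integer one has to handle every prime.
This includes the prime $2$, the primes dividing the modular degree or the degree of an isogeny, the additive primes, and the supersingular primes at which $\rho$ is wildly ramified.

We use the periods of~\cite{dew,ww}.
Let $\omega$ be a N\'eron differential and $\Lambda$ its period lattice.
Put $\Omega_+=\int_{E(\RR)}\lvert\omega\rvert$ and let $\Omega_-$ generate $\Lambda\cap i\RR$.
Let $w_\rho$ be the root number, so that the completed $L$-function of $\rho$ at $s$ is $w_\rho$ times that of $\bar\rho$ at $1-s$.
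With $d^\pm$ the dimensions of the eigenspaces of complex conjugation, set
\[
  \LL(E,\rho)=\frac{L(E,\rho,1)\cdot\sqrt{M}}{w_\rho\cdot\Omega_+^{d^+}\cdot\lvert\Omega_-\rvert^{d^-}}.
\]
No Euler factors are removed from $L(E,\rho,s)$.
We write $K_\rho$ for the field cut out by $\rho$ and $\QQ(\rho)$ for the field of its character values.
We also write $L(E,s)=\sum a_n n^{-s}$ and $L(\rho,s)=\sum b_n n^{-s}$.

We begin with semistable curves, where nothing needs to be assumed about $M$.

\begin{thm}\label{semistable_thm}
  Let $E/\QQ$ be semistable and $X_0$-optimal, and let $\rho$ be an odd irreducible Artin representation of dimension two.
  For every prime $\ell\nmid 2MN$ at which $\det\rho$ takes the value $1$, the numbers
  \[
    (\ell-1)\,\LL(E,\rho)\qquad\text{and}\qquad (a_\ell-b_\ell)\,\LL(E,\rho)
  \]
  are algebraic integers.
  Consequently, if $\LL(E,\rho)$ is not integral at a prime above $p$, then $E(K_\rho)$ has a point of order $p$.
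  If moreover $E$ has no isogeny of prime degree over $\QQ$, then $p\leq 5$ and $\QQ(E[p])\subset K_\rho$.
\end{thm}

When the conductors are coprime, torsion points cause no denominators and we can treat every curve.
This is our main result.

\begin{thm}\label{main_thm}
  Let $E/\QQ$ be any elliptic curve and let $\rho$ be an odd irreducible Artin representation of dimension two whose conductor is coprime to $N$.
  \begin{enumerate}[label=\alph*)]
    \item The number $\LL(E,\rho)\in\QQ(\rho)$ is integral at all primes above $p$ whenever $p^3\nmid N$.
    In particular it is integral above every $p\geq5$, and it is an algebraic integer if $N$ is cube-free.
    \item For every $N$, the number $12\,\LL(E,\rho)$ is an algebraic integer.
  \end{enumerate}
\end{thm}

For a number field $F$ with $r_1$ real and $r_2$ complex places, put
\[
  \LL(E/F)=\frac{L(E/F,1)\cdot\sqrt{\lvert\Delta_F\rvert}}{\Omega_+^{r_1+r_2}\cdot\lvert\Omega_-\rvert^{r_2}}.
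\]
This is the analytic side of the Birch and Swinnerton-Dyer formula in rank zero.

\begin{cor}\label{main_cor}
  Suppose that $N$ is cube-free.
  Let $F$ be a number field of discriminant coprime to $N$ which lies in an abelian extension of an imaginary quadratic field.
  Then $\LL(E/F)$ is an integer multiple of $L(E,1)/\Omega_+$.
\end{cor}

So the denominator of $\LL(E/F)$ does not grow in these ray class fields, nor in cubic fields of negative discriminant coprime to $N$.

The main new ingredient is Theorem~\ref{cusp_thm}, an exact divisibility for the expansions of a newform of weight one at all the cusps.
We apply it to the trace of the product of this newform with an Eisenstein series, a kernel of the kind used by Gross and Zagier~\cite{gz}.
Two ideas come from \v{C}esnavi\v{c}ius, Neururer and Saha~\cite{cns}, who work with newforms on $\Gamma_0(N)$.
One is to estimate local newforms $p$-adically through local constants.
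The other is to read off at the cusps whether a differential is regular.

We use two results on Manin constants.
Let $f$ be the newform of $E$ and write $\omega_H=2\pi i H(z)\,dz$ for a form $H$ of weight two.
\begin{enumerate}[label=(M\arabic*), start=0]
  \item If $E$ is semistable and $X_0$-optimal, the periods of $\omega_f$ on $X_0(N)$ lie in $\Lambda$; see~\cite{ces}.
  \item For every $E$, the periods of $\omega_f$ on $X_1(N)$ lie in $\Lambda$. This is Stevens's Conjecture~I, proved in~\cite{cln}.
\end{enumerate}
Theorem~\ref{semistable_thm} depends only on the first.

The question for general $\rho$ remains open: we prove nothing for even representations or for irreducible ones of dimension above two.
Nor do we know whether the factor $12$ is ever needed.

\subsubsection*{Overview}
Section~\ref{local_sec} contains the local estimate, and Section~\ref{cusp_sec} applies it to forms of weight one.
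In Section~\ref{rankin_sec} we express $\LL(E,\rho)$ as the push-forward to $E$ of an explicit differential.
Section~\ref{geom_sec} gives criteria for such a push-forward to be integral.
The theorems are proved in Section~\ref{main_sec}, and Section~\ref{ex_sec} works out some examples.

Throughout, we fix a prime $p$ and an isomorphism $\CC\cong\overline{\QQ}_p$.
It gives a valuation $v$ on $\CC$ with $v(p)=1$, whose valuation ring we call $\OO$.
A complex number is an algebraic integer if it lies in $\OO$ for all these choices.
We write $e(x)=\exp(2\pi i x)$, $q^r=e(rz)$ and $S=\sm{0}{-1}{1}{0}$.

\section{Integrality using local constants}\label{local_sec}

Let $\sigma$ be a two-dimensional representation of the absolute Galois group of $\QQ_p$, with finite image and conductor exponent $c=c(\sigma)\geq1$.
Let $\pi$ be the corresponding representation of $\GL_2(\QQ_p)$ and $\eta$ its central character.
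Put $U=\ZZ_p^\times$, $n(x)=\sm{1}{x}{0}{1}$ and $a(t)=\sm{t}{0}{0}{1}$.
The Haar measure on $\QQ_p$ gives $\ZZ_p$ volume $1$.

We realise $\pi$ in its Kirillov model with respect to a character $\psi$ of $\QQ_p$ with kernel $\ZZ_p$.
Vectors are then functions on $\QQ_p^\times$, with $(n(x)\xi)(y)=\psi(xy)\xi(y)$ and $(a(t)\xi)(y)=\xi(ty)$.
Define
\[
  \nu(\xi)=\inf_{y} v\bigl(\lvert y\rvert^{-1/2}\,\xi(y)\bigr).
\]
The centre and the matrices $n(x)$ preserve $\nu$, while $\nu(a(t)\xi)=\nu(\xi)-\tfrac12\ord_p(t)$.

Let $\xi^0$ be the new vector.
It is fixed by the matrices in $\GL_2(\ZZ_p)$ with bottom row congruent to $(0,1)$ modulo $p^c$, and $\xi^0(1)=1$.
For a primitive row $P\in\ZZ_p^2$ put $\xi_P=\gamma^{-1}\xi^0$, where $\gamma\in\GL_2(\ZZ_p)$ has bottom row $P$.
If $P$ is not primitive, put $\xi_P=0$.

\begin{prop}\label{local_prop}
  For $C\in\ZZ_p$ and $x\in\QQ_p$, the vector $\Xi=\int_{\ZZ_p}\psi(xu)\,\xi_{(C,u)}\,du$ satisfies $\nu(\Xi)\geq\nu(S\xi^0)$.
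\end{prop}

We first collect some facts on Gauss sums.
For a character $\chi$ of $U$, extended by $\chi(p)=1$, set
\[
  \gs(\chi,x)=\int_U\chi^{-1}(u)\,\psi(xu)\,du.
\]
Then $\gs(\chi,xu)=\chi(u)\gs(\chi,x)$ for $u\in U$.
If $\chi\neq1$, then $\gs(\chi,x)$ vanishes unless $\ord_p(x)=-c(\chi)$, and we write $-t(\chi)$ for its valuation in that case.
With $t(1)=1$, we always have
\begin{equation}\label{gauss_eq}
  v\bigl(\gs(\chi,x)\bigr)\geq -t(\chi)\qquad\text{and}\qquad t(\chi)\leq\max\bigl(1,\,c(\chi)/2\bigr).
\end{equation}
For $\sigma'$ irreducible of dimension two with finite image, let $\epsilon(\sigma')$ be the local constant at $s=\tfrac12$ with respect to $\psi$.
Put $t(\sigma')=c(\sigma')/2-v(\epsilon(\sigma'))$.
\begin{enumerate}[label=(\roman*)]
  \item If $c(\sigma')\geq3$, then $t(\sigma')=c(\sigma')/2$.
  Indeed $\sigma'$ is irreducible and wildly ramified, so $\epsilon(\sigma')$ is a root of unity by a theorem of Dwork; see~\cite[\S1]{tate}.
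  \item If $c(\sigma')=2$, then $\sigma'$ is induced from a tame character of the unramified quadratic extension, and $t(\sigma')$ is the valuation of a Gauss sum over $\FF_{p^2}$.
  Stickelberger's theorem gives $t(\sigma')<2$ and $t(\sigma')\equiv t(\det\sigma'|_U)\pmod\ZZ$.
  It also shows that $t$ modulo $\ZZ$ is additive on tame characters of $U$.
\end{enumerate}

\begin{proof}[Proof of Proposition~\ref{local_prop}]
  If $C\in U$, then $\xi_{(C,u)}$ is a fixed root of unity times $n(-u/C)S\xi^0$.
  Integrating over $u$ multiplies the function $S\xi^0$ by a characteristic function, and the claim follows.

  From now on $C\in p\ZZ_p$, so that only $u\in U$ contributes.
  We may take $\gamma^{-1}=\sm{u}{0}{-C}{1/u}$.
  This matrix has the factorisations
  \begin{align}
    \gamma^{-1}&=S\,n(C/u)\,S^{-1}\cdot u^{-1}a(u^2),\label{fact1_eq}\\
    \gamma^{-1}&=n(-u/C)\cdot C\,a(C^{-2})\,S^{-1}\cdot n\bigl(-1/(Cu)\bigr)\qquad\text{if $C\neq0$.}\label{fact2_eq}
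  \end{align}

  \textit{Case 1:} $\sigma$ is irreducible.
  Then $c\geq2$ and $c(\eta)\leq c/2$.
  Also $c(\sigma\otimes\chi)\leq\max(c,2c(\chi))$, with equality if $2c(\chi)\neq c$.
  Put $e_\chi=\chi\cdot\one_U$, so that $\xi^0=e_1$.
  By the local functional equation~\cite[37.3]{bh}, the vector $Se_\chi$ is a root of unity times
  \[
    \epsilon(\sigma\otimes\chi^{-1})\cdot a\bigl(p^{c(\sigma\otimes\chi^{-1})}\bigr)\,e_{\eta\chi^{-1}}.
  \]
  Hence $\nu(Se_\chi)=-t(\sigma\otimes\chi^{-1})$.
  Fourier inversion on $U$ gives the finite sum
  \begin{equation}\label{inv_eq}
    n(b/u)\,e_\theta=\frac{p}{p-1}\sum_\chi\chi^{-1}(u)\,\gs(\chi,b)\,e_{\theta\chi}.
  \end{equation}

  Suppose first that $\ord_p(C)\geq c/2$.
  Write $S^{-1}\xi^0=\beta\,a(p^c)e_\eta$, where $v(\beta)=\nu(S\xi^0)+c/2$.
  From~\eqref{fact1_eq} and~\eqref{inv_eq} we get
  \[
    \Xi=\frac{\beta p}{p-1}\sum_\chi\gs(\chi,Cp^{-c})\,\gs(\eta\chi,x)\cdot S\,a(p^c)\,e_{\eta\chi}.
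  \]
  Only characters with $c(\chi)\leq c/2$ contribute.
  As $Sa(p^c)=p^c\,a(p^{-c})S$, it is enough to show for these that
  \[
    T:=t(\chi)+t(\eta\chi)+t(\sigma\otimes\eta^{-1}\chi^{-1})\leq c+1.
  \]
  The bounds above give $T\leq2\max(1,c/4)+\max(2,c/2)=\max(4,c)$, which suffices if $c\geq3$.
  If $c=2$, all three representations are tame and the product of their determinants is trivial on $U$.
  By (ii), $T$ is then an integer smaller than $4$, so $T\leq3$.

  Suppose next that $j=\ord_p(C)$ satisfies $1\leq j<c/2$.
  Now~\eqref{fact2_eq} and~\eqref{inv_eq} give
  \[
    \Xi(y)=\frac{\eta(C)\,p}{p-1}\sum_\chi\gs(\chi,-1/C)\,\gs(\chi,x-y/C)\cdot\bigl(a(C^{-2})S^{-1}e_\chi\bigr)(y).
  \]
  Only characters with $c(\chi)\leq j$ contribute.
  For these $c(\sigma\otimes\chi^{-1})=c\geq3$, so $t(\sigma\otimes\chi^{-1})=t(\sigma)$ by (i).
  Each term therefore has $\nu\geq 1-2t(\chi)+j-t(\sigma)$.
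  By~\eqref{gauss_eq} this is at least $-t(\sigma)=\nu(S\xi^0)$.

  \textit{Case 2:} $\sigma=\mu_1\oplus\mu_2$, where we may assume that $\mu_1$ is ramified.
  Let $\SL_2(\QQ_p)$ act by right translation on locally constant functions $\Phi$ of compact support on $\QQ_p^2$.
  Put $\tilde\Phi(r,s)=\int\Phi(r,z)\psi(-sz)\,dz$.
  By~\cite[\S3]{jl}, the formula
  \[
    \xi_\Phi(y)=\lvert y\rvert^{1/2}\int_{\QQ_p^\times}\tilde\Phi(r,y/r)\,\mu_1(r)\,\mu_2(y/r)\,d^\times r
  \]
  defines an $\SL_2(\QQ_p)$-equivariant map to $\pi$. Here $d^\times r$ gives $U$ volume $1$.
  If $\Phi(ur,uz)=\mu_1^{-1}\mu_2(u)\Phi(r,z)$ for $u\in U$, the integrand is invariant under $U$.
  The integral is then a finite sum over $r\in p^\ZZ$, and so $\nu(\xi_\Phi)\geq\min v(\tilde\Phi)$.

  Let $\phi_i$ be $\mu_i^{-1}\one_U$ if $\mu_i$ is ramified and $\one_{\ZZ_p}$ otherwise.
  Put $\hat\phi_i(z)=\int\phi_i(s)\psi(sz)\,ds$ and $\beta_i=\hat\phi_i(p^{-c(\mu_i)})$.
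  The function $\hat\phi_i$ is constant on cosets of $\ZZ_p$, and its non-zero values are roots of unity times $\beta_i$.
  The function $\Phi^0(r,z)=\phi_1(r)\hat\phi_2(z)$ has the above homogeneity, and it maps to $\xi^0=\lvert\cdot\rvert^{1/2}\mu_2\phi_2$.
  The transform of $S\Phi^0$ is $\hat\phi_2(-r)\hat\phi_1(-s)$.
  Evaluating $S\xi^0$ at $y=p^{-c}$ therefore shows that $\nu(S\xi^0)\leq v(\beta_1\beta_2)$.

  We have $\Xi=\xi_\Psi$ for $\Psi(r,z)=\int_U\psi(xu)\,\Phi^0(ru-zC,z/u)\,du$, which has the same homogeneity.
  The substitution $z=bu$ gives
  \[
    \tilde\Psi(r,s)=\int_{\QQ_p}\hat\phi_2(b)\,\phi_1(r-bC)\,\hat\phi_1(x-bs)\,db.
  \]
  Split this integral into cosets of $\ZZ_p$.
  Each non-zero contribution is a root of unity times $\beta_1\beta_2J$, where
  \[
    J=\int_{\ZZ_p}\mu_1^{-1}(A'+B'b)\cdot(\mu_1\one_U)(A+Bb)\,db
  \]
  with $A,A'\in U$, $B\in\QQ_p$ and $B'\in p\ZZ_p$.
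  It remains to prove that $J\in\OO$.

  If $\lvert B\rvert\geq1$, substitute $z=A+Bb$.
  Then $J=\lvert B\rvert^{-1}\int_U\mu_1^{-1}(A''/z+B'/B)\,dz$ for some $A''\in U$.
  The map $z\mapsto A''/z+B'/B$ is a bijection of $U$ preserving the measure, so $J=0$.

  If $\lvert B\rvert<1$, put $\delta=B/A-B'/A'\in p\ZZ_p$ and $b'=b/(1+bB'/A')$.
  Then
  \[
    \frac{A+Bb}{A'+B'b}=\frac{A}{A'}\,(1+\delta b'),
  \]
  and $b\mapsto b'$ is a bijection of $\ZZ_p$ preserving the measure.
  So $J$ is $\mu_1(A/A')$ times the mean of $\mu_1$ over the group $1+\delta\ZZ_p$.
  This mean is $0$ or $1$.
\end{proof}

\section{Integrality of weight one forms at the cusps}\label{cusp_sec}

From now on $\rho$ is odd, irreducible and of dimension two.
By~\cite{kw} and~\cite{ds}, the series $g=\sum b_nq^n$ is a cuspidal newform of weight one and level $M\geq5$, with odd character $\kappa=\det\rho$.
Put $\bar g=\sum\bar b_nq^n$ and $\tau=i\sqrt M/w_\rho$.
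The functional equation of $L(\rho,s)$ is equivalent to
\begin{equation}\label{fe_eq}
  \tau\cdot(g|S)(z)=\bar g(z/M).
\end{equation}
For a primitive row $P\in(\ZZ/M\ZZ)^2$ set $G_P=\tau\cdot g|\gamma$, where $\gamma\in\SL_2(\ZZ)$ has bottom row congruent to $P$.
Set $G_P=0$ if $P$ is not primitive.
Then $G_P|\gamma=G_{P\gamma}$, and $G_{uP}=\kappa(u)G_P$ for units $u$.

For a series $F$ in rational powers of $q$, let $\nu(F)$ be the infimum of the valuations of its coefficients.
For a non-zero modular form on a congruence subgroup this infimum is attained.
We use the $q$-expansion principle in the form of~\cite[VII.3.12]{dr}: if $F$ is a modular form on $\Gamma(p^an)$ with $p\nmid n$, then
\begin{equation}\label{qexp_eq}
  \nu(F|\gamma)=\nu(F)\qquad\text{for all $\gamma\in\SL_2(\ZZ)$ with $\gamma\equiv1\pmod{p^a}$.}
\end{equation}

The local components of the automorphic representation of $g$ correspond to Galois representations with finite image.
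In the notation of Section~\ref{local_sec}, the factorisation of the Whittaker function says that the coefficient of $q^r$ in $G_P$ is
\begin{equation}\label{whit_eq}
  A_P(r)\cdot b_{r'},\qquad\text{where}\quad A_P(r)=\tau\prod_{\ell\mid M}\lvert r\rvert_\ell^{-1/2}\,\xi_{\ell,P}(r).
\end{equation}
Here $r'$ is the part of $r\in\QQ_{>0}$ prime to $M$, and $b_{r'}=0$ if $r'\notin\ZZ$.

\begin{thm}\label{cusp_thm}
  For all integers $C$ and $k$, the Fourier coefficients of
  \[
    \hat G(C,k)=\frac1M\sum_{d\bmod M}e(kd/M)\,G_{(C,d)}
  \]
  are algebraic integers.
\end{thm}
\begin{proof}
  If $p\nmid M$, then~\eqref{fe_eq} and~\eqref{qexp_eq} give $\nu(G_P)\geq0$ for all $P$, which is enough.

  Let $M=p^cM'$ with $c\geq1$ and $p\nmid M'$.
  Write $G'_P$ for the form $G_{P'}$ with $P'\equiv P\pmod{p^c}$ and $P'\equiv(0,1)\pmod{M'}$.
  By~\eqref{whit_eq}, its coefficient of $q^r$ is $\tau\lvert r\rvert_p^{-1/2}\xi_{p,P}(r)\,b_{r''}$, where $r''$ is the part of $r$ prime to $p$.

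  From~\eqref{fe_eq} and~\eqref{qexp_eq} we get $\nu(G'_{(1,0)})=0$.
  The vector $S\xi^0$ is an eigenvector for $a(U)$, so $\nu(S\xi^0)$ can be computed on the powers of $p$.
  Taking $r\in p^\ZZ$, we find $v(\tau)+\nu(S\xi^0)\geq0$.

  Proposition~\ref{local_prop} now shows that the form
  \[
    F=p^{-c}\sum_{d\bmod p^c}e(k'd/p^c)\,G'_{(C,d)}
  \]
  has $\nu(F)\geq0$ for every integer $k'$.
  By the Chinese remainder theorem, $M'\hat G(C,k)$ is a sum of roots of unity times forms $F|\gamma$ with $\gamma\equiv1\pmod{p^c}$.
  We conclude by~\eqref{qexp_eq}.
\end{proof}

\section{The Rankin kernel}\label{rankin_sec}

For non-zero $(\alpha,\beta)\in(\QQ/\ZZ)^2$, let $\EE_{(\alpha,\beta)}$ be the value at $s=0$ of the continuation of
\[
  \frac{i}{2\pi}\sum_{(m,n)\in(\alpha,\beta)+\ZZ^2}\frac{y^s}{(mz+n)\,\lvert mz+n\rvert^{2s}},\qquad z=x+iy.
\]
This is Hecke's Eisenstein series of weight one~\cite{hecke}.
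It satisfies $\EE_Q|\gamma=\EE_{Q\gamma}$ for $\gamma\in\SL_2(\ZZ)$, and
\begin{equation}\label{eis_eq}
  \EE_{(C/R,\,d/R)}=c_{C,d}+\sum_{\substack{m,k\geq1\\ m\equiv C\ (R)}}e(kd/R)\,q^{mk/R}-\sum_{\substack{m,k\geq1\\ m\equiv -C\ (R)}}e(-kd/R)\,q^{mk/R}.
\end{equation}
Write $B(x)=\tfrac12-(x-\lfloor x\rfloor)$.
The constant term is $c_{C,d}=B(C/R)$ if $R\nmid C$, and
\[
  c_{0,d}=\frac{1}{1-e(d/R)}-\frac12=\sum_{j=1}^{R-1}B(j/R)\,e(jd/R).
\]

For cusp forms of weight two on a congruence subgroup $\Gamma\subset\Gamma_0(N)$, put
\[
  \langle H,F\rangle_\Gamma=\frac{8\pi^2}{\Omega_+\lvert\Omega_-\rvert}\int_{\Gamma\backslash\mathfrak H}H\bar F\,dx\,dy
  \qquad\text{and}\qquad\lambda_\Gamma(H)=\langle H,f\rangle_\Gamma.
\]
For both shapes of the lattice we have $\Omega_+\lvert\Omega_-\rvert=i\int_{E(\CC)}\omega\wedge\bar\omega$.
So if a morphism $\varphi\colon X_\Gamma\to E$ has $\varphi^*\omega=\omega_F$, the projection formula gives
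\begin{equation}\label{push_eq}
  \varphi_*\omega_H=\langle H,F\rangle_\Gamma\cdot\omega.
\end{equation}
The value $\lambda_\Gamma(H)$ does not change if $H$ is replaced by its trace to a larger subgroup of $\Gamma_0(N)$.

\begin{prop}\label{rankin_prop}
  Suppose that no prime of additive reduction divides $M$.
  Let $R$ be the least common multiple of $M$ and $N$, and put $h=\frac\tau R\,g\,\EE_{(0,1/R)}$.
  Then $\lambda_{\Gamma_1(R)}(h)=-\LL(E,\rho)$.
  Moreover $\LL(E,\rho^\alpha)=\LL(E,\rho)^\alpha$ for all automorphisms $\alpha$ of $\CC$.
\end{prop}
\begin{proof}
  The series defining $\EE_{(0,1/R)}$ equals
  \[
    \frac{iR^{1+2s}}{2\pi}\sum_{\substack{t\geq1\\ (t,R)=1}}t^{-1-2s}\sum_{(m,n)}\frac{y^s}{(mz+n)\lvert mz+n\rvert^{2s}},
  \]
  where $(m,n)$ runs through the coprime pairs congruent to $(0,t^{-1})$ modulo $R$.
  Multiply by $g\bar f$, integrate over $\Gamma_1(R)\backslash\mathfrak H$ and unfold.
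  The result is
  \[
    \frac{iR^{1+2s}}{2\pi}\cdot\frac{\Gamma(1+s)}{(4\pi)^{1+s}}\sum_{(t,R)=1}\frac{\kappa(t)}{t^{1+2s}}\sum_{n\geq1}\frac{a_nb_n}{n^{1+s}}.
  \]
  At every prime, either $\rho$ is unramified or inertia acts unipotently on the Tate module.
  Hence the inertia invariants of their tensor product are the tensor product of the invariants.
  Comparing Euler factors, the product of the two sums is $L(E,\rho,1+s)$.
  At $s=0$ we obtain $\lambda_{\Gamma_1(R)}(h)=i\tau L(E,\rho,1)/(\Omega_+\lvert\Omega_-\rvert)=-\LL(E,\rho)$.

  Let $W_R$ be the Fricke involution.
  Then $\lambda_{\Gamma_1(R)}(h)=\langle h|W_R,f|W_R\rangle$, and~\eqref{fe_eq} gives
  \[
    h|W_R=\bar g(Rz/M)\,\EE_{(1/R,0)}(Rz),\qquad f|W_R=\pm(R/N)\,f(Rz/N).
  \]
  The Eisenstein series here has rational coefficients.
  The differential attached to $f|W_R$ is a rational multiple of the pull-back of $\omega$ by a morphism over $\QQ$.
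  By~\eqref{push_eq}, pairing with $f|W_R$ takes rational values on forms with rational coefficients.
  This proves the last assertion.
\end{proof}

We need the Fourier expansions of the traces of $h$.
Let $R$ be any multiple of $M$ and let $\phi$ be an even function on $(\ZZ/R\ZZ)^2$.
Set
\[
  H_\phi=\frac1{2R}\sum_{P\neq0}\phi(P)\,G_P\,\EE_{P/R},\qquad
  \hat G_\phi(C,k)=\frac1R\sum_{d\bmod R}\phi(C,d)\,e(kd/R)\,G_{(C,d)}.
\]
Then $H_\phi$ is a cusp form of weight two for the stabiliser of $\phi$ in $\SL_2(\ZZ)$.

\begin{lem}\label{exp_lem}
  We have $H_\phi=\Delta_\phi+\sum_{m,k\geq1}\hat G_\phi(m,k)\,q^{mk/R}$, where
  \[
    \Delta_\phi=\sum_{0<j<R/2}B(j/R)\,\bigl(\hat G_\phi(j,0)+\hat G_\phi(0,j)\bigr).
  \]
  If $\phi(C,d)$ takes values in $\ZZ$ and has period $n\mid R$ in $d$, then the coefficients of $n\,\hat G_\phi(C,k)$ are algebraic integers.
\end{lem}
\begin{proof}
  Insert~\eqref{eis_eq}.
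  As $G_{-P}=-G_P$, the two infinite sums contribute equally, and so do the terms for $j$ and $-j$ arising from $c_{C,d}$.
  This gives the formula.

  For the constant function $1$, the form $\hat G_1(C,k)$ is $\hat G(C,kM/R)$ if $R\mid kM$ and is zero otherwise.
  Expanding $\phi(C,\cdot)$ in additive characters modulo $n$ writes $n\,\hat G_\phi(C,k)$ as a $\ZZ[\zeta_n]$-linear combination of such forms.
  Now apply Theorem~\ref{cusp_thm}.
\end{proof}
The second assertion does not use that $\phi$ is even.

\section{Integrality using the geometry of modular curves}\label{geom_sec}

Let $W\subset\OO$ be the ring of integers of the maximal unramified extension of $\QQ_p$.
Let $\XX$ be a regular projective model of $X_\Gamma$ over $W$ whose special fibre has a component of multiplicity one.
Write $\KK$ for its relative dualising sheaf.

\begin{lem}\label{pic_lem}
  Suppose that the periods of $u\,\omega_f$ on $X_\Gamma$ lie in $\Lambda$ for some integer $u$ prime to $p$.
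  Then $\lambda_\Gamma(H)\in W$ whenever $\omega_H\in H^0(\XX,\KK)$.
  If $E$ is additive at $p$ and $Z$ is a smooth curve in the special fibre, the same holds for $\omega_H\in H^0(\XX,\KK(Z))$.
\end{lem}
\begin{proof}
  There is a morphism $\varphi\colon X_\Gamma\to E$ with $\varphi^*\omega=u\,\omega_f$.
  The induced map from $E$ to the Jacobian is a rational multiple of one coming from $X_0(N)$, so it is defined over $W[1/p]$.
  Let $\mathcal N^0$ be the identity component of the N\'eron model of $E$.
  By Raynaud's theorem~\cite[9.5/4]{blr}, that of the Jacobian is $\Pic^0_{\XX/W}$.
  So the map extends to $\mathcal N^0\to\Pic^0_{\XX/W}$.

  The generator of the Lie algebra of $\mathcal N^0$ dual to $\omega$ is sent to a class $x\in H^1(\XX,\OO_\XX)$.
  By~\eqref{push_eq}, the Serre pairing of $x$ with $\omega_H$ is $\pm u\,\lambda_\Gamma(H)$.
  It lies in $W$ if $\omega_H$ is a section of $\KK$.

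  In the additive case the special fibre of $\mathcal N^0$ is $\mathbb G_a$, and every homomorphism from $\mathbb G_a$ to the abelian variety $\Pic^0_Z$ is zero.
  Hence $x$ restricts to zero in $H^1(Z,\OO_Z)$ and lifts to $H^1(\XX,\OO_\XX(-Z))$.
  It then pairs integrally with $H^0(\XX,\KK(Z))$.
\end{proof}

\begin{lem}\label{good_lem}
  We have $\lambda_\Gamma(H)\in\OO$ in each of the following cases.
  \begin{enumerate}[label=\alph*)]
    \item $\Gamma=\Gamma_1(N)$, $p\nmid N$ and $\nu(H)\geq0$.
    \item $\Gamma=\Gamma_0(N)$, the curve $E$ is semistable and $X_0$-optimal, $\nu(H)\geq0$ and $\nu(H|W_N)\geq0$.
  \end{enumerate}
\end{lem}
\begin{proof}
  The form $H$ is an $\OO$-linear combination of forms with rational coefficients satisfying the same conditions.
  So we may assume that its coefficients are rational.

  By~\cite[VI.6]{dr}, the curve has a smooth model if $p\nmid N$.
  If $p$ divides $N$ exactly, $X_0(N)$ has a semistable model with two components, which are exchanged by $W_N$.
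  In both cases $q$ is a parameter at the cusp $\infty$, so the hypotheses say that $\omega_H$ has no pole along any component.
  It is thus a section of the dualising sheaf, and it remains one on the minimal resolution.
  Apply Lemma~\ref{pic_lem} with (M1) or (M0).
\end{proof}

For the remaining primes we pass to a level at which the moduli problem is rigid.

\begin{lem}\label{bad_lem}
  Let $e=\ord_p(N)\geq1$, and let $R=p^eR'$ be a multiple of $N$ with $p\nmid R'$ and $R'\geq5$.
  \begin{enumerate}[label=\alph*)]
    \item Let $e\leq2$ and $\Gamma=\Gamma_0(p^e)\cap\Gamma_1(R')$.
    Let $F_1$ and $F_2$ be forms of weight one on $\Gamma_1(R')$ with coefficients in $W$, the first being cuspidal.
    Then $\lambda_\Gamma\bigl(F_1(z)F_2(p^ez)\bigr)\in W$.
    \item Let $\Gamma=\Gamma_1(R)$, and let $X_\Gamma$ classify elliptic curves with a point of order $R$.
    If $\omega_H$ is defined over $W[1/p]$ and $\nu(H|\gamma)\geq-e$ for all $\gamma\in\SL_2(\ZZ)$, then $p\,\lambda_\Gamma(H)\in W$.
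  \end{enumerate}
\end{lem}
\begin{proof}
  We use the following facts about the compactified moduli scheme $\XX$ over $W$; see~\cite[Chapters~5, 6, 10 and~13]{km}.
  It is regular and its special fibre has components $Z_0,\dots,Z_e$.
  If $\gamma$ has lower left entry $C$ and $(C,p^e)=p^i$, the cusp $\gamma\infty$ meets $Z_i$.
  The completed local ring there is $W[\zeta_{p^m}][[t]]$, where $t$ is a root of unity times $q^{1/w}$ and $w$ is the width of the cusp.
  In case a) we have $m=\min(i,e-i)$ and $v(w)+m=e-i$, and the reduced components are smooth.
  In case b) we have $m=i$ and $v(w)+m=e$.

  Let $\delta$ generate the different of $W[\zeta_{p^m}]$.
  Then $v(\delta)=0$ if $m=0$, and $v(\delta)=m-\frac1{p-1}$ otherwise.
  Near the cusp, $\KK$ is generated by $\delta^{-1}dt$ and $\omega_H=w\cdot(H|\gamma)\,dt/t$.
  Suppose that
  \begin{equation}\label{pole_eq}
    \nu(H|\gamma)\geq-v(w)-m.
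  \end{equation}
  Then $\omega_H$ is regular along $Z_i$ if $m=0$.
  If $m\geq1$, the order of its pole is at most the order of vanishing of $1-\zeta_p$.
  In case b) it follows that $p\,\omega_H$ is a section of $\KK$, and we conclude by (M1) and Lemma~\ref{pic_lem}.

  In case a), write $\sm{p^e}{0}{0}{1}\gamma=\gamma'\sm{p^i}{b}{0}{p^{e-i}}$ with $\gamma'\in\SL_2(\ZZ)$.
  Then
  \[
    F_2(p^ez)\big|\gamma=p^{i-e}\,(F_2|\gamma')\bigl((p^iz+b)/p^{e-i}\bigr).
  \]
  Together with~\eqref{qexp_eq}, this proves~\eqref{pole_eq} for $H=F_1(z)F_2(p^ez)$.
  So $\omega_H$ is a section of $\KK$ if $e=1$.
  If $e=2$, it is a section of $\KK(Z_1)$, because $1-\zeta_p$ vanishes to order one along $Z_1$.

  It remains to check the hypothesis of Lemma~\ref{pic_lem}, for which we take $u=p-1$.
  The periods of $\omega_f$ define a homomorphism $\Gamma_0(N)\to\CC/\Lambda$ which kills parabolic elements.
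  By (M1) it depends only on the lower right entry $d$ modulo $N$.
  For an element of $\Gamma$, we have $d^{p-1}\equiv1\pmod N$ if $e=1$.
  If $e=2$, then $d^{p-1}$ is congruent to a power of $1+n$, where $n=N/p$.
  This is the lower right entry of the parabolic element $\sm{1-n}{1}{-n^2}{1+n}$ of $\Gamma_0(N)$.
  In both cases $p-1$ kills the image of $\Gamma$.
\end{proof}

\section{Integrality of the \texorpdfstring{$L$}{L}-values}\label{main_sec}

By Lemma~\ref{exp_lem}, only the part $\Delta_\phi$ of the kernel can still contribute denominators at good primes.
In the first proof we remove them with Hecke operators.
In the second we show that there are none.

\begin{proof}[Proof of Theorem~\ref{semistable_thm}]
  Let $R$ be the least common multiple of $M$ and $N$, and let $\phi_0(C,d)$ be the characteristic function of the condition $N\mid C$.
  The terms of $H=H_{\phi_0}$ with $P$ primitive modulo $R$ add up to the trace of $h$ to $\Gamma_0(N)$.
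  By M\"obius inversion, the other terms give a linear combination of forms $H_\phi$, where $\phi$ is the characteristic function of ``$N\mid C$ and $t\mid d$'' for a divisor $t>1$ of $N$.
  Such a form has level $N/t$ and is orthogonal to $f$.
  So Proposition~\ref{rankin_prop} gives
  \begin{equation}\label{gamma0_eq}
    \lambda_{\Gamma_0(N)}(H)=-\LL(E,\rho).
  \end{equation}
  Also $H|W_N=H_{\phi_1}(Nz)$, where $\phi_1$ is $N$ times the characteristic function of $N\mid d$.
  Let $\phi$ be $\phi_0$ or $\phi_1$.
  By Lemma~\ref{exp_lem}, all $\hat G_\phi(C,k)$ have integral coefficients, and hence so does $H_\phi-\Delta_\phi$.

  Let $\ell\nmid2R$ be a prime with $\kappa(\ell)=1$.
  The form $F(j)=\hat G_\phi(j,0)+\hat G_\phi(0,j)$ satisfies $F(\ell j)=F(j)$ and $F(-j)=-F(j)$.
  Therefore
  \[
    (\ell-1)\,\Delta_\phi=\sum_{0<j<R/2}\bigl(\ell B(j/R)-B(\ell j/R)\bigr)\,F(j).
  \]
  The number in brackets is the integer $\frac{\ell-1}2-\lfloor\ell j/R\rfloor$.
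  So $(\ell-1)\Delta_\phi$ and $(\ell-1)H_\phi$ have integral coefficients.

  Extend $T_\ell$ to series in $q^{1/R}$ by $\sum\delta_rq^r\mapsto\sum(\delta_{\ell r}+\ell\,\delta_{r/\ell})q^r$.
  This operator preserves integrality.
  In the notation of~\eqref{whit_eq}, the action of $a(\ell)$ gives
  \[
    A_{(C,d)}(\ell r)=A_{(C/\ell,\,d)}(r)=A_{(C,\ell d)}(r).
  \]
  Hence $\sum_d\phi(j,d)A_{(j,d)}(r)$ is invariant under $r\mapsto\ell r$.
  It follows that the coefficients $\delta_r$ of $\hat G_\phi(j,0)$ satisfy $\delta_{\ell r}+\delta_{r/\ell}=b_\ell\delta_r$, as those of $g$ do.
  The same holds for $\hat G_\phi(0,j)$, which is a multiple of $g$.
  Thus
  \[
    (T_\ell-b_\ell)\,\Delta_\phi=(\ell-1)\,\Delta_\phi(\ell z),
  \]
  and $(T_\ell-b_\ell)H_\phi$ has integral coefficients.

  The operator $T_\ell$ is self-adjoint and commutes with $W_N$.
  Applying Lemma~\ref{good_lem}\,b) to $(\ell-1)H$ and to $(T_\ell-b_\ell)H$ proves the first assertion.

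  Suppose that $\LL(E,\rho)$ is not integral above $p$.
  Every $\ell\nmid2R$ that splits completely in $K_\rho$ then satisfies $\ell\equiv1$ and $a_\ell\equiv2\pmod p$.
  By Chebotarev's theorem, the absolute Galois group of $K_\rho$ acts on $E[p]$ by unipotent matrices.
  Its image is a $p$-group, so it fixes a non-zero point.

  If $E[p]$ is irreducible, the submodule $E(K_\rho)[p]$ must be all of $E[p]$.
  For $p\geq7$, the group $\Gal(K_\rho/\QQ)$ would then surject onto $\GL_2(\FF_p)$ by~\cite[Proposition~21]{serre}.
  This is impossible, as $A_5$ is the only non-abelian composition factor that a finite subgroup of $\GL_2(\CC)$ can have.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main_thm}]
  Proposition~\ref{rankin_prop} shows that $\LL(E,\rho)\in\QQ(\rho)$.
  Put $e=\ord_p(N)$.

  \textit{Case 1:} $e=0$.
  For any $n\geq3$ coprime to $pM$, take $R=Mn$ and let $\phi$ be the characteristic function of $P\equiv\pm(0,1)\pmod n$.
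  Write $H^{(n)}=H_\phi$, a cusp form on $\Gamma_1(n)$.
  The form $H^{(N)}$ is the trace of $h$ to $\Gamma_1(N)$.
  By Proposition~\ref{rankin_prop} and Lemma~\ref{good_lem}\,a), it is enough to prove that $\nu(H^{(n)})\geq0$ for all such $n$.

  Lemma~\ref{exp_lem} gives $\nu(H^{(n)}-\Delta_\phi)\geq0$.
  The terms $\hat G_\phi(0,j)$ of $\Delta_\phi$ add up to
  \[
    \frac1R\sum_{d\equiv1\ (n)}\Bigl(\frac1{1-e(d/R)}-\frac12\Bigr)G_{(0,d)}
    =\frac{1}{1-e(1/n)}\sum_{k=0}^{M-1}\ \frac1R\sum_{d\equiv1\ (n)}e(kd/R)\,G_{(0,d)},
  \]
  where the constant $\tfrac12$ drops out because $\kappa\neq1$.
  This has $\nu\geq0$ by Lemma~\ref{exp_lem}, as $n$ and $1-e(1/n)$ are units in $\OO$.
  The terms $\hat G_\phi(j,0)$ add up to $\kappa(n)D/n$, where
  \[
    D=2\sum_{0<C<M/2}B(C/M)\,\hat G(C,0)
  \]
  does not depend on $n$.
  So we must show that $\nu(D)\geq0$.

  Suppose not, and choose a scalar $\beta$ with $\nu(\beta D)=0$, so that $v(\beta)>0$.
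  Take two distinct primes $n_1,n_2\geq5$ not dividing $pM$ and put $F_i=\beta n_i\bar\kappa(n_i)H^{(n_i)}$.
  Then $\nu(F_i)=0$ and $\nu(F_1-F_2)>0$.
  By~\eqref{qexp_eq}, the two forms have the same non-zero reduction on $X(n_1n_2)$ over $\overline{\FF}_p$.
  This reduction is fixed by $\Gamma_1(n_1)$ and by $\Gamma_1(n_2)$, which generate $\SL_2(\ZZ)$.
  It therefore descends to a cusp form of weight two and level one in the sense of Katz.
  But in every characteristic the cusp forms of level one are multiples of the discriminant~\cite{deligne}, which has weight twelve.
  This is a contradiction.

  In the two remaining cases $p\nmid M$, and we write $R=MN=p^eR'$.
  By~\eqref{fe_eq} and~\eqref{qexp_eq}, $\tau$ is a unit in $\OO$.
  By~\cite[2.7]{ds}, $g$ is an $\OO$-linear combination of cusp forms on $\Gamma_1(M)$ with coefficients in $\ZZ$.
  So Lemma~\ref{bad_lem} applies to products with $\tau g$, with $\OO$ in place of $W$ in its conclusions.
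  Choose $a\equiv-1\pmod M$ with $a\equiv1\pmod N$.
  The diamond operator $\langle a\rangle$ fixes $f$ and sends $g$ to $-g$.

  \textit{Case 2:} $e=1$ or $e=2$.
  Let $\Gamma=\Gamma_0(p^e)\cap\Gamma_1(R')$.
  The definition of the Eisenstein series gives
  \[
    \frac{\tau}{R'}\,g(z)\,\EE_{(0,1/R')}(p^ez)=\frac\tau R\,g\sum_{\substack{d\bmod R\\ d\equiv1\ (R')}}\EE_{(0,d/R)}.
  \]
  The terms with $p\nmid d$ add up to the trace of $h$ to $\Gamma$.
  The others give a form on $\Gamma_0(p^{e-1})\cap\Gamma_1(R')$, which is orthogonal to $f$ because $f$ is new.
  Hence $\lambda_\Gamma$ takes the value $-\LL(E,\rho)$ on the left-hand side.

  If $p$ is odd, $\EE_{(0,1/R')}$ has coefficients in $W$, and Lemma~\ref{bad_lem}\,a) gives $\LL(E,\rho)\in\OO$.
  If $p=2$, put $n=N/2^e$, which is odd and at least $3$.
  The difference $\EE_{(0,1/R')}-\EE_{(0,1/n)}$ has coefficients in $W$.
  The operator $\langle a\rangle$ changes the sign of $g(z)\,\EE_{(0,1/n)}(2^ez)$, so $\lambda_\Gamma$ vanishes on this form.
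  We conclude by applying the same lemma to the difference.
  This proves part a).

  \textit{Case 3:} $e\geq3$, which forces $p=2$ or $p=3$.
  Put
  \[
    H=h+h|\langle a\rangle=\frac\tau R\,g\,\bigl(\EE_{(0,1/R)}-\EE_{(0,a/R)}\bigr).
  \]
  Then $\lambda_{\Gamma_1(R)}(H)=-2\LL(E,\rho)$.
  The two Eisenstein series have rational expansions at the cusp $0$, so they are defined over $\QQ$ on the model in Lemma~\ref{bad_lem}\,b).

  At a cusp with bottom row $(C,d)$, the constant term of their difference is $c_{C,d}-c_{aC,ad}$.
  If $R\nmid C$, this lies in $\frac1M\ZZ$.
  If $R\mid C$, it is an algebraic integer because $R$ is not a prime power.
  With~\eqref{eis_eq} and~\eqref{qexp_eq} we get $\nu(H|\gamma)\geq-e$ for all $\gamma$.
  Lemma~\ref{bad_lem}\,b) gives $2p\,\LL(E,\rho)\in\OO$, which proves part b).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{main_cor}]
  The permutation representation attached to $F$ contains the trivial representation once.
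  Its other constituents are non-trivial characters, or irreducible representations induced from the imaginary quadratic field.
  The latter are odd and of dimension two, and all conductors are coprime to $N$.

  The Dedekind zeta function has root number $1$.
  By the conductor-discriminant formula, $\LL(E/F)$ is therefore $L(E,1)/\Omega_+$ times the product of the $\LL(E,\rho)$ over the non-trivial constituents, counted with multiplicity.
  The factors of dimension two are integral by Theorem~\ref{main_thm}.
  Those of dimension one are integral by (M1) and~\cite[Theorem~2\,a)]{ww}, which covers all non-trivial characters of conductor coprime to $N$.
  The product is rational by the Galois equivariance in Proposition~\ref{rankin_prop} and its analogue for Dirichlet characters.
\end{proof}

\section{Examples}\label{ex_sec}

Lemma~\ref{exp_lem} allows exact computations by hand.
For $E=X_0(11)$, labelled 11a1, the space of cusp forms is spanned by $f$ and $\lambda_{\Gamma_0(11)}(f)=1$.
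By~\eqref{gamma0_eq}, the coefficient of $q$ in $H_{\phi_0}$ is $-\LL(E,\rho)$.

\begin{enumerate}[label=\textbf{Example~\arabic*}:, wide, labelindent=0pt]
\item
Let $\rho$ come from the cubic field of discriminant $-23$.
Then $g=\eta(z)\eta(23z)$, where $\eta$ is now the Dedekind function, and $\tau=i\sqrt{23}$.
For $23\nmid C$ one finds
\[
  \hat G(C,k)=\kappa(C)\sum_{n\equiv-Ck\ (23)}b_n\,q^{n/23},\qquad\text{while}\qquad\hat G(0,k)=-\kappa(k)\,g.
\]
We have $\kappa(11)=-1$.
The double sum in Lemma~\ref{exp_lem} contributes $-b_{12}-2b_1=-2$ to the coefficient of $q$, and $\Delta_{\phi_0}$ contributes $-3$.
So $\LL(E,\rho)=5$ for the curve 11a1.

\item
The curve $X_1(11)$, labelled 11a3, has the same $L$-function, and its product $\Omega_+\lvert\Omega_-\rvert$ is five times larger.
For the same $\rho$ we get $\LL(E,\rho)=1$.
Hence no further divisibility holds in Theorem~\ref{main_thm}.
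The value is integral although $L(E,1)/\Omega_+=\frac1{25}$ for this curve.

\item
We return to 11a1 and let $\rho$ come from the cubic field of discriminant $-44$.
Then $g=\eta(2z)\eta(22z)=q-q^3-q^5+q^{11}+\cdots$ and $\tau=2i\sqrt{11}$.
Write $\chi$ for the Legendre symbol modulo $11$.
For odd $m$ one finds
\[
  \hat G(11m,k)=-\chi(k)\sum_{n\equiv-mk\ (4)}b_n\,q^{n/4}.
\]
Further $\hat G(0,2k)=-\hat G(22,2k)=(-1)^k\chi(k)\,g$, and $\hat G(0,k)=\hat G(22,k)=0$ for odd $k$.
The double sum contributes $-b_3-2b_1=-1$ and $\Delta_{\phi_0}$ contributes $-\frac32$.
Hence $\LL(E,\rho)=\frac52$.

So the conductors cannot be allowed a common factor in Theorem~\ref{main_thm}\,a), even for a semistable optimal curve.
This differs from the case of Dirichlet characters in~\cite[Theorem~1]{ww}.
Here $K_\rho=\QQ(E[2])$, and the denominator is explained by points of order two, as Theorem~\ref{semistable_thm} requires.
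\end{enumerate}

\end{document}
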